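\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathscr H}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\ri}{{\rm i}}
\newcommand{\D}{\Delta}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}

\begin{document}

\title[Sharp H\"older estimates for dissipative operators]{Singular values of operator differences and sharp H\"older estimates for dissipative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
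Aleksandrov and Peller showed that a function $f$ of H\"older--Zygmund class $\Lambda_\alpha$, analytic in the upper half-plane, satisfies $\|(\D_K^mf)(L)\|\le\const\|K\|^\alpha$, $m>\alpha$, on maximal dissipative operators. We extend this inequality to all singular values: the $j$th singular value of $(\D_K^mf)(L)$ is dominated by the $\alpha$th power of the arithmetic mean of $s_0(K),\dots,s_j(K)$. Hence $K\in\bS_p$ implies $(\D_K^mf)(L)\in\bS_{p/\alpha}$ for all $p>1$. This range is optimal. The implication was known for $p>m$ and had been left open for $p=m\ge2$. We also prove that the Aleksandrov--Peller norm estimate is sharp for every modulus of continuity of every order. In particular, the best constant in the operator H\"older inequality is of order $(1-\alpha)^{-1}$, and the operator modulus of continuity of a bounded Lipschitz function can be of order $\delta\log(1/\delta)$.
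\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

A Lipschitz condition on a function $f$ need not survive the substitution of self-adjoint operators for the variable \cite{F}, \cite{Ka}. Aleksandrov and Peller discovered in \cite{AP1} that a H\"older condition always does. In \cite{AP3} they carried this over to maximal dissipative operators $L$ and $M$: if $0<\alpha<1$ and $f\in\Lambda_\alpha$ is analytic in the upper half-plane, then
\begin{equation}\label{hol}
\|f(L)-f(M)\|\le C(1-\alpha)^{-1}\|f\|_{\Lambda_\alpha}\|L-M\|^\alpha .
\end{equation}
More generally, they considered the differences
\begin{equation}\label{dif}
(\D_K^mf)(L)\df\sum_{l=0}^m(-1)^{m-l}\binom ml f(L+lK)
\end{equation}
and proved (\cite{AP3}, Theorems 7.2 and 8.7) that for a modulus of continuity $\omega$ of order $m$,
\begin{equation}\label{om}
\|(\D_K^mf)(L)\|\le C\|f\|_{\Lambda_{\omega,m}}\omega_{*,m}(\|K\|),\qquad
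\omega_{*,m}(x)\df x^m\int_x^\infty\frac{\omega(t)}{t^{m+1}}\,dt
\end{equation}
(the notation is explained in \S\,\ref{pre}). For the Schatten--von Neumann classes and $m-1\le\alpha<m$ they obtained
\begin{equation}\label{sp}
\|(\D_K^mf)(L)\|_{\bS_{p/\alpha}}\le\const\|f\|_{\Lambda_\alpha}\|K\|_{\bS_p}^\alpha
\end{equation}
under the assumption $p>m$; see \cite{AP3}, \S\,10, and \cite{AP2} for self-adjoint operators.

The Lipschitz part of \cite{AP3} was later completed in \cite{AP5}. In the H\"older part two questions remained. The first is the range of $p$ in \eqref{sp}. The inequality fails for $p=m=1$, and the case $p=m\ge2$ is left open in the remark after Theorem 10.3 of \cite{AP3}. The second is whether \eqref{om} is sharp. For $m=1$ this problem is posed and studied in \cite{AP4}. For bounded Lipschitz functions \eqref{om} gives the bound $\delta\log(2/\delta)$, where $\delta=\|K\|\le1$, while the example constructed in \cite{AP4} gives $\delta\sqrt{\log(2/\delta)}$.

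In this paper we answer both questions. Our main result is that for all $0<\alpha<m$ and all $j\ge0$,
\begin{equation}\label{main}
s_j\big((\D_K^mf)(L)\big)\le\frac{C}{(m-\alpha)^m}\,\|f\|_{\Lambda_\alpha}
\left(\frac{s_0(K)+\dots+s_j(K)}{j+1}\right)^\alpha ,
\end{equation}
where $C$ depends only on $m$. For $j=0$ this is the operator H\"older--Zygmund theorem of \cite{AP3}, and for $j=0$, $m=1$ it is \eqref{hol}. It follows from \eqref{main} that {\it \eqref{sp} holds for every $p>1$, whatever the order $m$}. We show that \eqref{sp} fails for $p=1$ for all $m$ and $\alpha$, and that the arithmetic mean in \eqref{main} gives the right order of magnitude for every nonnegative matrix $K$ and every $j$.

Our second result is that {\it \eqref{om} is sharp for every $\omega$, every $m$ and every value of $\|K\|$}, up to a factor that depends only on $m$. This is so even for analytic functions of Hermitian matrices. In particular, the factor $(1-\alpha)^{-1}$ in \eqref{hol} and the bound $\delta\log(2/\delta)$ cannot be improved. Together the two results describe the moduli $\omega$ that pass from scalars to operators without loss (Theorem \ref{iff}).

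Let us compare \eqref{main} with earlier work. The case $m=1$ is known: see \cite{AP2}, \cite{AP3}, and, for arbitrary moduli of continuity, Liu \cite{L}. To the best of our knowledge, the case $m\ge2$ is new even for self-adjoint operators. The proofs in \cite{AP2} and \cite{AP3} integrate products that contain $m$ copies of $K$. They need the triangle inequality in $\bS_{p/m}$, and this is the source of the restriction on $p$. Estimates in $\bS_r$ with $r<1$ were obtained by McDonald and Sukochev \cite{MS} and by Huang, Sukochev and Zanin \cite{HSZ} for first order differences, and by Caspers and Huisman \cite{CH} for multiple operator integrals. Those papers impose further conditions on $f$ and do not cover the class $\Lambda_\alpha$. We use partial fraction expansions instead of multiple operator integrals. They allow us to write operator differences as {\it products}, and convexity is not needed to estimate a product.

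Notation and standard facts are gathered in \S\,\ref{pre}. In \S\,\ref{res} we estimate resolvents along an arithmetic progression, and in \S\,\ref{ber} we deduce a Bernstein type inequality for singular values. Inequality \eqref{main} and its consequences are proved in \S\,\ref{hz}, and their sharpness is the subject of \S\,\ref{sh}. Finally, \S\,\ref{low} contains the lower estimates in the operator norm.

\section{\bf Preliminaries}\label{pre}

Throughout the paper $m$ is a positive integer, and $c$, $C$ denote positive numbers that depend only on $m$. The spectrum of a function on $\R$ is the support of its Fourier transform.

\medskip

{\bf 2.1. Function spaces.} A {\it modulus of order $m$} is a positive nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(0+)=0$ and $\omega(2x)\le2^m\omega(x)$. It satisfies
\begin{equation}\label{doub}
\omega(x)\le(2x/t)^m\omega(t),\qquad 0<t\le x.
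\end{equation}
The space $\Lambda_{\omega,m}$ consists of the continuous functions on $\R$ for which
$$
\|f\|_{\Lambda_{\omega,m}}\df\sup_{t>0}\frac{\|\D_t^mf\|_{L^\infty}}{\omega(t)}<\infty,
\qquad(\D_tf)(x)\df f(x+t)-f(x).
$$
Its subspace $(\Lambda_{\omega,m})_+$ consists of the functions with spectrum in $[0,\infty)$. Equivalently, these are the functions that extend continuously to analytic functions of polynomial growth in the upper half-plane $\C_+$ (see \cite{AP3}, \S\,2). If $\omega(t)=t^\alpha$, $0<\alpha<m$, we write $\Lambda_\alpha$ for $\Lambda_{\omega,m}$. Modulo polynomials of degree less than $m$, this is the H\"older--Zygmund class. For $m=1$, $\|f\|_{\Lambda_\alpha}$ is the usual H\"older seminorm.

Fix a smooth even function $v$ supported on $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $V_n$ be the function with Fourier transform $v(2^{-n}\xi)$, and put $f_n\df f*(V_n-V_{n-1})$. Then (see \cite{AP1} and \cite{AP3}, \S\,2.2)
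\begin{equation}\label{jack}
\|f-f*V_n\|_{L^\infty}+\|f_n\|_{L^\infty}\le C\omega(2^{-n})\|f\|_{\Lambda_{\omega,m}},\qquad n\in\Z.
\end{equation}

\medskip

{\bf 2.2. Dissipative operators.} The following facts can be found in \cite{SNF} and \cite{AP3}, \S\,4. For a maximal dissipative operator $L$ in a Hilbert space $\h$ there is a self-adjoint operator $\widetilde L$ in a larger space such that
\begin{equation}\label{dil}
(L-\lambda I)^{-1}=P_\h(\widetilde L-\lambda I)^{-1}\big|\h,\qquad\im\lambda<0.
\end{equation}
The formula $f(L)=P_\h f(\widetilde L)|\h$ defines a contractive homomorphism on the algebra of functions in $H^\infty(\C_+)$ that are continuous up to $\R$. It takes uniformly bounded sequences that converge at each point of $\R$ to strongly convergent sequences.

We call a pair $(L,K)$ {\it admissible} if $K$ is a nonzero bounded operator and both $L$ and $L+mK$ are maximal dissipative. In this case all the operators $L_l\df L+lK$, $0\le l\le m$, are maximal dissipative.

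If $f$ is bounded and has spectrum in $[0,b]$, then $\|(\D_K^mf)(L)\|\le Cb^m\|f\|_{L^\infty}\|K\|^m$; see \cite{AP3}, \S\,8, or Theorem \ref{Bern} below. So for $f\in(\Lambda_{\omega,m})_+$ with $\omega_{*,m}$ finite we may put, following \cite{AP3},
\begin{equation}\label{def}
(\D_K^mf)(L)\df\sum_{n\le N}(\D_K^mf_n)(L)+\big(\D_K^m(f-f*V_N)\big)(L).
\end{equation}
The series converges in norm, and the right-hand side does not depend on $N$. For self-adjoint $L$ and $K$ the same definition applies to all $f\in\Lambda_{\omega,m}$.

Definition \eqref{def} agrees with \eqref{dif} if $f$ is bounded, and also if $L$ and $K$ are Hermitian matrices. Indeed, the discrepancy is the limit of $(\D_K^m(f*V_n))(L)$ as $n\to-\infty$. In the first case it vanishes by the inequality just quoted. In the second case the classical estimate $\|(f*V_n)^{(m)}\|_{L^\infty}\le C2^{nm}\|\D^m_{2^{-n}}f\|_{L^\infty}$ shows that $f*V_n\to0$ locally uniformly in $\C$ modulo polynomials of degree less than $m$. Such polynomials are annihilated by $\D_K^m$.

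\medskip

{\bf 2.3. Singular values.} For a bounded operator $T$ and $j\ge0$, put
$$
s_j(T)\df\inf\{\|T-T'\|:\operatorname{rank}T'\le j\},\qquad
\sigma_j(T)\df\frac1{j+1}\sum_{i=0}^js_i(T).
$$
Recall (see \cite{GK1}) that $\sigma_j$ is a norm, that $s_{i+j}(S+T)\le s_i(S)+s_j(T)$ and $s_{i+j}(ST)\le s_i(S)s_j(T)$, and that
\begin{equation}\label{KF}
(j+1)\sigma_j(T)=\inf\big\{\|T'\|_{\bS_1}+(j+1)\|T''\|:\ T=T'+T''\big\}.
\end{equation}
The sequence $\sigma_j(T)$ is nonincreasing and the sequence $(j+1)\sigma_j(T)$ is nondecreasing. Hence $\sigma_{\lfloor j/d\rfloor}(T)\le d\,\sigma_j(T)$ for every positive integer $d$.

When a nonzero operator $K$ is fixed, we write
$$
[T]_k\df\sup_{j\ge0}\frac{s_j(T)}{\sigma_j(K)^k},\qquad k\ge0.
$$
Thus $[T]_0=\|T\|$. The above inequalities, applied with the index $\lfloor j/d\rfloor$, give
\begin{equation}\label{alg}
\Big[\sum_{l=1}^dT_l\Big]_k\le d^k\sum_{l=1}^d[T_l]_k,\qquad
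[T_1\cdots T_d]_k\le d^k\prod_{l=1}^d[T_l]_{k_l}\quad\text{if }\ \sum_{l=1}^dk_l=k.
\end{equation}
For infinite sums we need a variant of the well-known fact that weak $L^r$ is $r$-normable for $r<1$ (see \cite{K}).

\begin{lem}\label{sum}
Let $m\ge2$. Suppose that $[T_n]_m\le a_n^m$, where $a_n>0$ and $a\df\sum a_n<\infty$. Then $\big[\sum T_n\big]_m\le3(2a)^m$.
\end{lem}

\Pf The series converges in norm. Fix $j$ and put $\sigma=\sigma_j(K)$. Then $\sigma_i(K)\le\sigma\max\{1,(j+1)/(i+1)\}$ for all $i$. Define integers $j_n\ge0$ by $j_n<(j+1)a_n/a\le j_n+1$, so that $\sum j_n\le j$. Write $T_n=T_n'+T_n''$, where $\operatorname{rank}T_n'\le j_n$ and $s_i(T_n'')\le s_{i+j_n}(T_n)$ for all $i$. Since $\sum_{i\ge j_n}(i+1)^{-m}\le2(j_n+1)^{1-m}$, we have
$$
\sigma_j(T_n'')\le\frac{a_n^m}{j+1}\sum_{i=j_n}^{j_n+j}\sigma_i(K)^m
\le a_n^m\sigma^m\left(1+2\Big(\frac{j+1}{j_n+1}\Big)^{m-1}\right)\le3a_na^{m-1}\sigma^m.
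$$
The rank of $\sum T_n'$ is at most $j$, and so $s_{2j}(\sum T_n)\le\sigma_j(\sum T_n'')\le3a^m\sigma_j(K)^m$. To estimate $s_i(\sum T_n)$, take $j=\lfloor i/2\rfloor$. \bl

\section{\bf Resolvents along an arithmetic progression}\label{res}

In this section we estimate the factors into which operator differences will be decomposed. For a maximal dissipative operator $L$, put
$$
\lambda_n\df n-\ri,\qquad R_n(L)\df(L-\lambda_nI)^{-1},\qquad n\in\Z.
$$
We have
\begin{equation}\label{four}
\sum_{n\in\Z}|x-\lambda_n|^{-2}\le\pi\coth\pi<4,\qquad x\in\R.
\end{equation}
Together with \eqref{dil} this gives
\begin{equation}\label{sq}
\sum_{n\in\Z}\|R_n(L)u\|^2\le4\|u\|^2,\qquad\sum_{n\in\Z}\|R_n(L)^*u\|^2\le4\|u\|^2,\qquad u\in\h.
\end{equation}

\begin{thm}\label{diag}
Let $L$ be maximal dissipative and let $G$ be a bounded nonnegative operator. Then
$$
s_j\Big(\bigoplus_{n\in\Z}GR_n(L)G\Big)\le51\,\sigma_j(G^2),\qquad j\ge0.
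$$
\end{thm}

We begin with a weak type estimate. Such estimates, and the use of determinants to prove them, go back to Matsaev's theorem on Volterra operators (see \cite{GK2}); compare also Naboko's work \cite{N} on operator-valued $R$-functions.

\begin{lem}\label{weak}
If in addition $G$ has finite rank, then
$s_j\big(\bigoplus_nGR_n(L)G\big)\le12(j+1)^{-1}\|G\|_{\bS_2}^2$.
\end{lem}

\Pf Let $t>0$ and put $F(\lambda)=t^{-1}G(L-\lambda I)^{-1}G$ for $\im\lambda<0$. Since $L$ is dissipative, $\im F\le0$, and so
$$
(I+\ri F)^*(I+\ri F)=I-2\im F+F^*F\ge I+F^*F.
$$
Hence $h\df\log|\det(I+\ri F)|$ is harmonic in the lower half-plane, and
$$
\frac12\sum_{i\ge0}\log\big(1+s_i(F(\lambda))^2\big)\le h(\lambda)\le\|F(\lambda)\|_{\bS_1}\le\frac{\|G\|_{\bS_2}^2}{t|\im\lambda|}.
$$
By the Herglotz theorem, $h(x-\ri y)=\int y\big((x-s)^2+y^2\big)^{-1}d\nu(s)$ for a positive measure $\nu$ with $\nu(\R)=\lim_{y\to\infty}yh(-\ri y)\le t^{-1}\|G\|_{\bS_2}^2$. Now \eqref{four} yields
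$$
\sum_{n\in\Z}\sum_{i\ge0}\log\big(1+t^{-2}s_i(GR_n(L)G)^2\big)\le2\sum_{n\in\Z}h(\lambda_n)\le8t^{-1}\|G\|_{\bS_2}^2.
$$
Thus the orthogonal sum is compact and has at most $8\|G\|^2_{\bS_2}/(t\log2)$ singular values in $[t,\infty)$. It remains to note that $8/\log2<12$. \bl

{\bf Proof of Theorem \ref{diag}.} Fix $j$ and put $\sigma=\sigma_j(G^2)$, $G_1=(G-s_j(G)I)_+$ and $G_2=G-G_1$. Then $\operatorname{rank}G_1\le j$, $\|G_1\|_{\bS_2}^2\le(j+1)\sigma$ and $\|G_2\|^2\le\sigma$. The operator $D=\bigoplus_nGR_n(L)G$ is the sum of the four operators $D_{kl}=\bigoplus_nG_kR_n(L)G_l$.

Lemma \ref{weak} gives $s_j(D_{11})\le12\sigma$. Since $\|R_n(L)\|\le1$, we have $\|D_{22}\|\le\sigma$. By \eqref{sq}, the Hilbert--Schmidt norms of $D_{12}$ and $D_{21}$ are at most $2\|G_1\|_{\bS_2}\|G_2\|\le2\sigma\sqrt{j+1}$, so their $j$th singular values are at most $2\sigma$. Therefore $s_{3j}(D)\le17\sigma_j(G^2)$ for all $j$. Replacing $j$ by $\lfloor j/3\rfloor$ completes the proof. \bl

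\begin{lem}\label{rc}
Let $\{X_n\}$ and $\{Y_n\}$ be sequences of operators that satisfy both inequalities \eqref{sq} in place of $\{R_n(L)\}$, and let $|c_n|\le1$. Then for every bounded $T$ the series $\sum c_nX_nTY_n$ converges strongly, and
$\sigma_j\big(\sum c_nX_nTY_n\big)\le4\sigma_j(T)$ for all $j$.
\end{lem}

\Pf The sum is the product of the row $(X_n)$, the operator $\bigoplus c_nT$ and the column $(Y_n)$. Hence it converges strongly and has norm at most $4\|T\|$. If $T=(\cdot,w)u$, its trace norm is at most $\sum\|X_nu\|\,\|Y_n^*w\|\le4\|u\|\,\|w\|$. So the map $T\mapsto\sum c_nX_nTY_n$ has norm at most $4$ on $\bS_1$ as well, and we can apply \eqref{KF}. \bl

\section{\bf A Bernstein type inequality for singular values}\label{ber}

In this section we treat functions with bounded spectrum. Lemma 10.1 of \cite{AP3} estimates their differences in $\bS_{p/m}$ for $p\ge m$. By Hardy's inequality, the following theorem gives such an estimate for all $p>1$.

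\begin{thm}\label{Bern}
Let $(L,K)$ be admissible and let $f$ be a bounded function with spectrum in $[0,b]$. Then
$$
s_j\big((\D_K^mf)(L)\big)\le Cb^m\|f\|_{L^\infty}\,\sigma_j(K)^m,\qquad j\ge0.
$$
If $m=1$, then $s_j$ on the left can be replaced by $\sigma_j$. If $L$ and $K$ are self-adjoint, both statements hold for functions with spectrum in $[-b,b]$.
\end{thm}

We first prove this for the product of $f$ and the function
$$
\theta(z)\df\big(1-e^{2\pi\ri(z+\ri)}\big)^{-1}.
$$
Note that $\theta$ has simple poles at the points $\lambda_n$, and that $\theta$ and $1/\theta$ are bounded by $2$ in $\C_+$.

\begin{lem}\label{theta}
Let $(L,K)$ be admissible. Suppose that $f$ has spectrum in $[0,1]$ and $\|f\|_{L^\infty}\le1$, and put $\varphi=\theta f$. Then $[(\D_K^k\varphi)(L)]_k\le C$ for $1\le k\le m$. Moreover, $\sigma_j((\D_K\varphi)(L))\le4\sigma_j(K)$ for all $j$.
\end{lem}

\Pf The function $f$ is entire and $|f(z)|\le\max\{1,e^{-\im z}\}$. Hence $\varphi$ is bounded outside the disks $|z-\lambda_n|<1/4$, and its residues $c_n=\ri f(\lambda_n)/2\pi$ satisfy $|c_n|\le1$. Integrating $z\varphi(\zeta)\zeta^{-1}(\zeta-z)^{-1}$ over the circles $|\zeta+\ri|=N+1/2$, we see that $\varphi$ is the pointwise limit of
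$$
\varphi_N(z)\df\varphi(0)+\sum_{|n|\le N}c_n\Big(\frac1{z-\lambda_n}+\frac1{\lambda_n}\Big).
$$
We have $\varphi_N(0)=\varphi(0)$, and $|\varphi_N'|\le4$ on $\R$ by \eqref{four}. So the functions $\varphi_N(x)/(x+\ri)$ are uniformly bounded. It follows that $\varphi_N(L_l)u\to\varphi(L_l)u$ for all $u$ in the range of $(L_l+\ri I)^{-1}$, which is the domain of $L$.

By the resolvent identity, $R_n(L_l)-R_n(L_{l'})=(l'-l)R_n(L_l)KR_n(L_{l'})$. In particular, a product $R_n(L_{l_0})KR_n(L_{l_1})K\cdots KR_n(L_{l_k})$ does not depend on the order of $l_0,\dots,l_k$. These two facts give, by induction on $k$,
$$
\sum_{l=0}^k(-1)^{k-l}\binom klR_n(L_l)=(-1)^kk!\,R_n(L_0)KR_n(L_1)K\cdots KR_n(L_k).
$$
Thus on the domain of $L$,
\begin{equation}\label{ser}
(\D_K^k\varphi)(L)=(-1)^kk!\lim_{N\to\infty}\sum_{|n|\le N}c_nR_n(L_0)KR_n(L_1)K\cdots KR_n(L_k).
\end{equation}
For $k=1$, Lemma \ref{rc} now gives the last assertion.

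Put $G=(|K|+|K^*|)^{1/2}$, so that $\sigma_j(G^2)\le2\sigma_j(K)$. We have $K=|K^*|^{1/2}J_0|K|^{1/2}$ with a partial isometry $J_0$. Since $|K|\le G^2$ and $|K^*|\le G^2$, it follows that $K=GJG$ with $\|J\|\le1$. Define operators $U,W:\h\to\ell^2(\Z,\h)$ by
$$
Uu=\{GR_n(L_0)^*u\}_{n\in\Z},\qquad Wu=\{GR_n(L_k)u\}_{n\in\Z},
$$
and operators on $\ell^2(\Z,\h)$ by
$$
\mathbf C=\bigoplus_nc_nI,\qquad\mathbf J=\bigoplus_nJ,\qquad D_l=\bigoplus_nGR_n(L_l)G.
$$
All of them are bounded, and \eqref{ser} takes the form
\begin{equation}\label{fac}
(\D_K^k\varphi)(L)=(-1)^kk!\,U^*\mathbf C\,(\mathbf JD_1)\cdots(\mathbf JD_{k-1})\,\mathbf JW.
\end{equation}
By Lemma \ref{rc},
$$
s_j(W)^2=s_j\Big(\sum_nR_n(L_k)^*G^2R_n(L_k)\Big)\le8\sigma_j(K).
$$
So $[W]_{1/2}\le\sqrt8$, and likewise $[U^*]_{1/2}\le\sqrt8$. By Theorem \ref{diag}, $[D_l]_1\le102$. Since $\frac12+(k-1)+\frac12=k$, the result follows from \eqref{fac} and \eqref{alg}. \bl

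{\bf Proof of Theorem \ref{Bern}.} Passing to $f(x/b)$, $bL$ and $bK$, we may assume that $b=1$. We may also assume that $\|f\|_{L^\infty}=1$. The Leibniz rule for differences gives
\begin{equation}\label{leib}
\theta(L)(\D_K^mf)(L)=\big(\D_K^m(\theta f)\big)(L)-\sum_{k=1}^m\binom mk(\D_K^k\theta)(L)\,(\D_K^{m-k}f)(L_k).
\end{equation}
We argue by induction on $m$, starting from the bound $[f(M)]_0\le1$ for maximal dissipative $M$. Lemma \ref{theta}, applied to $f$ and to the function $1$, shows that $[(\D_K^m(\theta f))(L)]_m\le C$ and $[(\D_K^k\theta)(L)]_k\le C$. By the inductive hypothesis, $[(\D_K^{m-k}f)(L_k)]_{m-k}\le C$ for $k\ge1$. Since $\|\theta(L)^{-1}\|\le2$, it follows from \eqref{leib} and \eqref{alg} that $[(\D_K^mf)(L)]_m\le C$.

For $m=1$, \eqref{leib} and the last assertion of Lemma \ref{theta} give $\sigma_j((\D_Kf)(L))\le16\sigma_j(K)$.

Finally, let $L$ and $K$ be self-adjoint and let $f$ have spectrum in $[-b,b]$. Put $e_b(x)=e^{\ri bx}$. What we have proved applies to $e_b$ and to $e_bf$. It also applies to $\overline{e_b}$, because $(\D_K^k\overline{e_b})(L)$ is the adjoint of $(\D_K^ke_b)(L)$. It remains to use the Leibniz rule for $f=\overline{e_b}\cdot(e_bf)$. \bl

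\section{\bf H\"older--Zygmund classes and Schatten--von Neumann estimates}\label{hz}

In this section we prove the main result. For a modulus $\omega$ of order $m$, put
$$
\omega^\sharp(x)\df\left(x\int_x^\infty\frac{\omega(t)^{1/m}}{t^2}\,dt\right)^m,\qquad x>0.
$$
Clearly, $\omega\le\omega^\sharp$, and $\omega^\sharp=\omega_{*,1}$ if $m=1$. If $\omega^\sharp$ is finite, then so is $\omega_{*,m}$, because $\omega(t)^{1/m}/t$ is bounded on $[1,\infty)$ by \eqref{doub}.

\begin{thm}\label{gen}
Let $\omega$ be a modulus of order $m$ with $\omega^\sharp$ finite. Then for every admissible pair $(L,K)$ and every $f\in(\Lambda_{\omega,m})_+$,
$$
s_j\big((\D_K^mf)(L)\big)\le C\|f\|_{\Lambda_{\omega,m}}\,\omega^\sharp\big(\sigma_j(K)\big),\qquad j\ge0.
$$
If $L$ and $K$ are self-adjoint, this holds for every $f\in\Lambda_{\omega,m}$.
\end{thm}

\Pf We split $f$ into low and high frequencies, as in \cite{AP1} and \cite{AP2}. Let $\|f\|_{\Lambda_{\omega,m}}\le1$. Fix $j$, put $x=\sigma_j(K)$, and choose $N$ in \eqref{def} so that $x\le2^{-N}<2x$. By \eqref{jack}, the last term in \eqref{def} has norm at most $C\omega(2x)\le2^mC\omega^\sharp(x)$.

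Put $T_n=(\D_K^mf_n)(L)$. By Theorem \ref{Bern} and \eqref{jack}, $[T_n]_m\le a_n^m$ with $a_n=C2^n\omega(2^{-n})^{1/m}$. Since $\omega$ is nondecreasing,
$$
a\df\sum_{n\le N}a_n\le2C\sum_{n\le N}\int_{2^{-n}}^{2^{1-n}}\frac{\omega(t)^{1/m}}{t^2}\,dt\le\frac{2C}x\,\omega^\sharp(x)^{1/m}.
$$
If $m\ge2$, Lemma \ref{sum} gives $s_j\big(\sum_{n\le N}T_n\big)\le3(2ax)^m$. If $m=1$, we have $\sigma_j(T_n)\le a_nx$, and the triangle inequality gives $s_j\big(\sum_{n\le N}T_n\big)\le ax$. In both cases the result follows. \bl

\begin{thm}\label{HZ}
Let $0<\alpha<m$, let $(L,K)$ be admissible and let $f\in(\Lambda_\alpha)_+$. Put $T=(\D_K^mf)(L)$ and $B=C(m-\alpha)^{-m}\|f\|_{\Lambda_\alpha}$. Then

{\rm(i)} $s_j(T)\le B\,\sigma_j(K)^\alpha$ for all $j\ge0$;

{\rm(ii)} for $1<p<\infty$ and $0\le l\le\infty$,
$$
\sum_{j=0}^ls_j(T)^{p/\alpha}\le B^{p/\alpha}\Big(\frac p{p-1}\Big)^p\sum_{j=0}^ls_j(K)^p;
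$$
in particular, $K\in\bS_p$ implies $T\in\bS_{p/\alpha}$, and \eqref{sp} holds;

{\rm(iii)} if $K\in\bS_1$, then $s_j(T)\le B\|K\|_{\bS_1}^\alpha(1+j)^{-\alpha}$ for all $j\ge0$.

\noindent If $L$ and $K$ are self-adjoint, the same is true for every $f\in\Lambda_\alpha$.
\end{thm}

\Pf For $\omega(t)=t^\alpha$ we have $\omega^\sharp(x)=m^m(m-\alpha)^{-m}x^\alpha$, which gives (i). Statement (ii) follows from (i) by Hardy's inequality, and (iii) follows from (i) because $\sigma_j(K)\le\|K\|_{\bS_1}/(j+1)$. \bl

The case $p=m\ge2$ of (ii) answers affirmatively the question in \S\,10 of \cite{AP3}.

There is also a result for $\alpha=m$. For $0<r\le1$, the analytic Besov class $(B^m_{\infty r})_+$ carries the quasi-seminorm $\|f\|_{B^m_{\infty r}}=\big(\sum_n(2^{nm}\|f_n\|_{L^\infty})^r\big)^{1/r}$. For $f$ in this class, $(\D_K^mf)(L)$ is defined in \cite{AP3} as $\sum_{n\in\Z}(\D_K^mf_n)(L)$.

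\begin{thm}
Let $1<p\le m$, let $(L,K)$ be admissible and let $f\in(B^m_{\infty,p/m})_+$. Then
$$
\|(\D_K^mf)(L)\|_{\bS_{p/m}}\le C\Big(\frac p{p-1}\Big)^m\|f\|_{B^m_{\infty,p/m}}\|K\|_{\bS_p}^m.
$$
\end{thm}

\Pf Apply Theorem \ref{Bern} and Hardy's inequality to each $f_n$, and use the subadditivity of $\|\cdot\|_{\bS_r}^r$ for $r=p/m\le1$. \bl

\section{\bf Sharpness of the singular value estimates}\label{sh}

In this section we show that neither the mean $\sigma_j(K)$ nor the condition $p>1$ in Theorem \ref{HZ} can be improved.

\begin{thm}\label{mean}
Let $\omega$ be a modulus of order $m$, let $K\ne0$ be a nonnegative $d\times d$ matrix and let $0\le j<d$. Then there are a Hermitian matrix $A$ and a bounded function $f\in(\Lambda_{\omega,m})_+$ such that $\|f\|_{\Lambda_{\omega,m}}\le(2\pi)^m$ and
$s_j\big((\D_K^mf)(A)\big)\ge\omega(\sigma_j(K))$.
\end{thm}

\Pf Put $\delta=\sigma_j(K)$ and $f(x)=\omega(\delta)e^{\ri\pi x/\delta}$. By \eqref{doub},
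$$
\|\D_t^mf\|_{L^\infty}\le\omega(\delta)\min\{2,\pi t/\delta\}^m\le(2\pi)^m\omega(t).
$$
Applying the discrete Fourier transform to the first $j+1$ eigenvectors of $K$, we get an orthonormal basis $e_0,\dots,e_{d-1}$ with $(Ke_l,e_l)=\delta$ for $l\le j$. Define $A_N$ by $A_Ne_l=2\delta Nl\,e_l$.

For fixed $t$ and integers $N\to\infty$, the eigenvalues of $A_N+tK$ are $2\delta Nl+t(Ke_l,e_l)+o(1)$, and the corresponding spectral projections tend to $(\cdot,e_l)e_l$. Since $f$ has period $2\delta$, the matrices $(\D_K^mf)(A_N)$ converge to the diagonal matrix with entries $\omega(\delta)\big(e^{\ri\pi(Ke_l,e_l)/\delta}-1\big)^m$. At least $j+1$ of these have modulus $2^m\omega(\delta)$, so we can take $A=A_N$ with $N$ large. \bl

The idea of detecting a Hankel matrix in a rank one perturbation is taken from \S\S\,8--9 of \cite{AP2}, where the failure of \eqref{sp} for $p=m=1$ is proved.

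\begin{thm}\label{one}
Let $A$ be multiplication by $x$ on $L^2(\R)$ and let $K=(\cdot,w)w$, where $w(x)=(\pi(1+x^2))^{-1/2}$. Let $0<\alpha<m$ and $f(x)=\sum_{n\ge0}2^{-n\alpha}e^{\ri2^nx}$. Then $f\in(\Lambda_\alpha)_+$ and
$$
\inf_{j\ge0}\,(1+j)^\alpha s_j\big((\D_K^mf)(A)\big)>0.
$$
In particular, $(\D_K^mf)(A)\notin\bS_{1/\alpha}$, and so \eqref{sp} fails for every $p\le1$.
\end{thm}

\Pf We have $\|\D_t^mf\|_{L^\infty}\le\sum2^{-n\alpha}\min\{2,2^nt\}^m\le\const t^\alpha$, so $f\in(\Lambda_\alpha)_+$.

Let $\im\lambda<0$ and $R=(A-\lambda I)^{-1}$. Then $(Rw,w)=(\ri-\lambda)^{-1}$, and so for real $t$,
$$
(A+tK-\lambda I)^{-1}-R=-\rho_t(\lambda)(R\,\cdot,w)Rw,\qquad\rho_t(\lambda)\df\frac{t(\lambda-\ri)}{\lambda-\ri-t}.
$$
Suppose that $\xi,\eta\in L^2$ are such that $a=\xi w$ and $b=\bar\eta w$ belong to the Hardy class $H^2$ of the lower half-plane. By Cauchy's formula, $(R\xi,w)=-2\pi\ri a(\lambda)$ and $(Rw,\eta)=-2\pi\ri b(\lambda)$. Applying Cauchy's formula also to $\rho_tab\in H^1$, we obtain
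\begin{equation}\label{han}
\big((\varphi(A+tK)-\varphi(A))\xi,\eta\big)=2\pi\ri\int_\R\varphi\,\rho_t\,ab\,dx
\end{equation}
for $\varphi(x)=(x-\lambda)^{-1}$. By the uniqueness theorem for the Laplace transform, \eqref{han} holds for $\varphi(x)=e^{\ri sx}$, $s\ge0$. Hence it holds for $\varphi=f$.

The rational function $\sum_{l=0}^m(-1)^{m-l}\binom ml\rho_l$ has a pole at $\ri+m$. So it equals $P/Q$ for nonzero polynomials $P$ and $Q$. Take a nonzero Schwartz function $\phi$ with spectrum in $[-1/3,1/3]$ and put
$$
\xi_k=w^{-1}Q\phi\,e^{-\ri kx},\qquad\eta_l=w^{-1}P\phi\,e^{\ri lx},\qquad k,l\ge1.
$$
Let $T=(\D_K^mf)(A)$. Formula \eqref{han} applies to $\xi_k$ and $\eta_l$, and $|P\phi|^2$ has spectrum in $(-1,1)$. Therefore
$$
(T\xi_k,\eta_l)=2\pi\ri\int_\R f\,|P\phi|^2e^{-\ri(k+l)x}\,dx=2\pi\ri\,\|P\phi\|_{L^2}^2\,\hat f(k+l),
$$
where $\hat f(n)$ are the Fourier coefficients of the periodic function $f$.

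Since $w^{-1}Q\phi$ and $w^{-1}P\phi$ are Schwartz functions, the maps $\{t_k\}\mapsto\sum t_k\xi_k$ and $\{t_l\}\mapsto\sum t_l\eta_l$ are bounded from $\ell^2$ to $L^2$. Thus the matrix $\Gamma=\{\hat f(k+l)\}_{k,l\ge1}$ satisfies $s_j(\Gamma)\le\const s_j(T)$. Its submatrix with $2^n<k,l<3\cdot2^n$ is $2^{-(n+2)\alpha}$ times a permutation matrix of size $2^{n+1}-1$. Hence $s_j(\Gamma)\ge2^{-(n+2)\alpha}$ whenever $j<2^n$. \bl

\section{\bf Sharpness of the operator norm estimates}\label{low}

In this section we prove that \eqref{om} cannot be improved. For a continuous function $f$ on $\R$, put
$$
\Omega_{f,m}(\delta)\df\sup\big\{\|(\D_K^mf)(A)\|:\ A,\,K\ \text{are Hermitian matrices},\ \|K\|\le\delta\big\}.
$$

\begin{thm}\label{lower}
Let $\omega$ be a modulus of order $m$ with $\omega_{*,m}$ finite. Then there is a function $f\in(\Lambda_{\omega,m})_+$ such that $\|f\|_{\Lambda_{\omega,m}}\le1$ and
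$$
\Omega_{f,m}(\delta)\ge c\,\omega_{*,m}(\delta)-\omega(\delta)\qquad\text{for all }\ \delta>0.
$$
If $\omega$ is bounded, $f$ can be chosen so that $\|f\|_{L^\infty}\le\sup\omega$.
\end{thm}

We construct $f$ so that, on a thin Cantor set, the divided differences of $f^{(m-1)}$ oscillate from each scale to the next. The oscillation keeps $f$ in $\Lambda_{\omega,m}$. A suitable matrix then makes the contributions of all scales add up.

Fix a power $r$ of $2$ with $r\ge\max\{m,2^{56}\}$ and put $q=r^2$. Let $E$ be the set of all sums $r\sum_{i\in\Z}\varepsilon_iq^i$, where $\varepsilon_i\in\{0,1\}$ and $\varepsilon_i=0$ for all large positive $i$. Then $0\in E$ and $qE=E$.

We need three lemmata. The first combines Fatou's classical construction of a peak function with a telescoping argument familiar from the construction of analytic partitions of unity.

\begin{lem}\label{g}
There is a function $g$, analytic in $\C_+$ and continuous up to $\R$, such that for $\im z\ge0$,

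{\rm(a)} $|g(z)|\le e^{-2\pi\im z}$;

{\rm(b)} $|1-g(z)|\le10\dist(z,E)^{1/8}$;

{\rm(c)} $\big|\sum_{k=k_1}^{k_2}(-1)^kg(q^{-k}z)\big|\le5$ for all integers $k_1\le k_2$.
\end{lem}

\Pf Let $E_0$ be the compact set of sums $r\sum_{i<0}\varepsilon_iq^i$. Let $\mu$ be the probability measure on $E_0$ for which the digits $\varepsilon_i$ are independent and take each value with probability $1/2$. Put
$$
F(z)\df\int\big(1-e^{2\pi\ri(z-y)}\big)^{-1/4}d\mu(y),\qquad z\in\C_+.
$$
The integrand has argument in $[-\pi/8,\pi/8]$ and modulus at least $2^{-1/4}$. Hence $|\arg F|\le\pi/8$ and $\re F\ge3/4$.

We claim that $\re F(z)\ge d^{-1/8}/5$, where $d=\dist(z,\Z+E_0)$. This is clear if $d\ge1$. Otherwise choose $n\ge1$ with $q^{-n}\le d<q^{1-n}$, and choose $y_0\in E_0$ with $\dist(z,\Z+y_0)=d$. The points $y$ that share the digits $\varepsilon_{-1},\dots,\varepsilon_{-n}$ with $y_0$ form a set of measure $2^{-n}\ge d^{1/8}/2$. They satisfy $|y-y_0|\le q^{-n}\le d$, and so $|1-e^{2\pi\ri(z-y)}|\le4\pi d$. Thus $\re F(z)\ge\frac12\cos(\pi/8)(4\pi d)^{-1/4}d^{1/8}$, which proves the claim.

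Put $\chi=1-1/F$. By the claim, $\chi$ extends continuously to $\R$, with value $1$ on $\Z+E_0$. Since $E\subset\Z+E_0$,
\begin{equation}\label{chi1}
|1-\chi(z)|\le5\dist(z,E)^{1/8}.
\end{equation}
Next, $2\re F-1\ge\frac23\re F\ge\frac12|F|$, and so $1-|\chi|^2=(2\re F-1)|F|^{-2}\ge\frac12|1-\chi|$. Therefore $|\chi|\le1$ and
\begin{equation}\label{chi2}
|1-\chi|\le4(1-|\chi|).
\end{equation}
Moreover, $\chi$ is an analytic function of $e^{2\pi\ri z}$ in the unit disk that vanishes at the origin. By the Schwarz lemma, $|\chi(z)|\le e^{-2\pi\im z}$.

Define $g(z)\df\prod_{l\ge0}\chi(q^{-l}z)$. Since $\dist(q^{-l}z,E)=q^{-l}\dist(z,E)$, it follows from \eqref{chi1} that the product converges locally uniformly in the closed half-plane and satisfies (b). Statement (a) is clear. Finally, $g(z)=\chi(z)g(z/q)$, so \eqref{chi2} gives
$$
|g(z)-g(z/q)|\le4\big(|g(z/q)|-|g(z)|\big).
$$
Hence $\sum_{k\in\Z}|g(q^{-k}z)-g(q^{-k-1}z)|\le4$, and (c) follows by grouping the terms in pairs. \bl

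The next lemma puts together two known devices. One is the passage from differences to commutators by means of unitary operators (\cite{AP1}, \S\,10). The other is Kemperman's identity for mixed differences (see \cite{BS}, Ch.~5, \S\,4).

\begin{lem}\label{comm}
Let $\varphi$ be continuous on $\R$ and let $h=\D_1^{m-1}\varphi$. If $A$ and $R$ are Hermitian matrices with $\|R\|\le1$ and $\|AR-RA\|\le1$, then
$$
\|h(A)R-Rh(A)\|\le2^{m+1}\Omega_{\varphi,m}(m).
$$
\end{lem}

\Pf The matrix $U=\frac12R+\ri(I-\frac14R^2)^{1/2}$ is unitary and $R=U+U^*$. Expanding the square root in a power series, we get $\|AU-UA\|\le\frac12+\frac1{2\sqrt3}<1$. Hence
$$
\|h(A)U-Uh(A)\|=\|h(U^*AU)-h(A)\|\le\Omega_{h,1}(1).
$$
The same holds for $U^*$, and so $\|h(A)R-Rh(A)\|\le2\Omega_{h,1}(1)$.

Let $\tau(K)$ denote translation by $K$, acting on functions of a Hermitian matrix. Then
$$
\prod_{l=1}^m\big(\tau(K_l)-1\big)=\sum_{S\subset\{1,\dots,m\}}(-1)^{|S|}\,\tau\Big(\sum_{l\in S}K_l\Big)\Big(\tau\Big(-\sum_{l\in S}\frac{K_l}l\Big)-1\Big)^m.
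$$
Indeed, the right-hand side equals $\sum_{k=0}^m(-1)^{m-k}\binom mk\prod_{l=1}^m\big(1-\tau((1-k/l)K_l)\big)$, and the terms with $k\ge1$ vanish. Apply this identity to the function $A\mapsto\varphi(A)$ with $\|K_1\|\le1$ and $K_2=\dots=K_m=I$. The left-hand side gives $h(A+K_1)-h(A)$. Hence $\Omega_{h,1}(1)\le2^m\Omega_{\varphi,m}(m)$. \bl

For $N\ge1$, let $\mathscr X_N\subset E$ be the set of the $2^N$ points $r\sum_{i=1}^N\varepsilon_iq^i$. For distinct $x,y\in\mathscr X_N$, let $\nu=\nu(x,y)$ be the largest index at which their digits differ. Then
\begin{equation}\label{sep}
rq^\nu/2\le|x-y|\le2rq^\nu.
\end{equation}
For a function $\Phi$ on pairs of distinct points of $\mathscr X_N$, let $\langle\Phi\rangle_\nu$ be its average over the pairs with $\nu(x,y)=\nu$. Put
$$
\ell_N(\Phi)\df\sum_{\nu=1}^N\kappa_\nu\langle\Phi\rangle_\nu,\qquad\text{where }\ \kappa_1=1\ \text{ and }\ \kappa_\nu=2(-1)^{\nu+1}\ \text{ for }\nu\ge2.
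$$
We write $(\mathfrak Dh)(x,y)=(h(x)-h(y))/(x-y)$.

\begin{lem}\label{test}
If $\varphi$ and $h$ are as in Lemma {\rm\ref{comm}}, then $|\ell_N(\mathfrak Dh)|\le7\cdot2^{m+1}\Omega_{\varphi,m}(m)$ for all $N$.
\end{lem}

\Pf Let $P_\nu$ be the orthogonal projection on $\ell^2(\mathscr X_N)$ that averages over the digits $\varepsilon_1,\dots,\varepsilon_\nu$. Thus $I=P_0\ge P_1\ge\dots\ge P_N$. The matrix $Y_\nu\df2P_\nu-P_{\nu-1}$ has entries $2^{1-\nu}$ at the pairs with $\nu(x,y)=\nu$, and its other entries are zero. Each of its rows has sum $1$.

Put $X=\sum_{\nu=1}^N\kappa_\nu Y_\nu$. An alternating sum of decreasing projections has norm at most $1$, and $\|Y_1\|=1$. Hence $\|X\|\le2\cdot3+1=7$.

Let $A$ be multiplication by $x$ on $\ell^2(\mathscr X_N)$. Define a Hermitian matrix $R$ by
$$
R(x,y)=\frac{X(x,y)}{7\ri(x-y)}\quad\text{for }x\ne y,\qquad R(x,x)=0.
$$
Then $AR-RA=X/(7\ri)$ has norm at most $1$. By \eqref{sep}, the absolute row sums of $R$ are at most $\sum_{\nu\ge1}4/(7rq^\nu)<1$, so $\|R\|\le1$. For the constant unit vector $e$ we have
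$$
7\ri\big((h(A)R-Rh(A))e,e\big)=2^{-N}\sum_{x\ne y}(\mathfrak Dh)(x,y)X(x,y)=\ell_N(\mathfrak Dh).
$$
It remains to apply Lemma \ref{comm}. \bl

{\bf Proof of Theorem \ref{lower}.} {\it Step 1: the function.} Let $g$ be the function from Lemma \ref{g}. By (a), $-\ri\int_0^\infty g(z+\ri t)\,dt$ is a primitive of $g$, and it satisfies (a) again. Repeating this, we obtain an analytic function $\psi$ of class $C^m$ up to $\R$ such that $\psi^{(m)}=g$ and $|\psi^{(l)}|\le1$ for $0\le l\le m$. Let $\psi_0$ be $\psi$ minus its Taylor polynomial of degree $m-1$ at $0$, so that $|\psi_0(z)|\le|z|^m$. For $k\in\Z$, put
$$
\gamma_k=\omega(q^k)-\omega(q^{k-1}),\qquad b_k=q^{-km}\omega(q^k),\qquad\beta_k=q^{-km}\gamma_k=b_k-q^{-m}b_{k-1}.
$$
Then $0\le\beta_k\le b_k$. The sequence $b_k$ is nonincreasing, because $q$ is a power of $2$. Splitting the integral in \eqref{om} at the points $q^k$, we get
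\begin{equation}\label{bk}
c\sum_{k\ge0}b_k\le\omega_{*,m}(1)\le q^m\sum_{k\ge0}b_k.
\end{equation}
Define
$$
f(z)\df\sum_{k\le0}(-1)^k\gamma_k\psi(q^{-k}z)+\sum_{k>0}(-1)^k\gamma_k\psi_0(q^{-k}z).
$$
Both series converge locally uniformly in the closed half-plane, and $f$ has polynomial growth. If $\omega$ is bounded, we use $\psi$ in place of $\psi_0$. This changes $f$ by a polynomial of degree less than $m$ and gives $|f|\le\sup\omega$.

\smallskip

{\it Step 2: smoothness.} For $n\in\Z$, write $f=u_n+\varphi_n$, where $u_n(x)=\sum_{k\le n}(-1)^k\gamma_k\psi(q^{-k}x)$. Then $\|u_n\|_{L^\infty}\le\omega(q^n)$ and
$$
\varphi_n^{(m)}(x)=\sum_{k>n}(-1)^k\beta_kg(q^{-k}x).
$$
Apply Abel summation and (c) to each of the monotone sequences $b_k$ and $q^{-m}b_{k-1}$. This gives $\|\varphi_n^{(m)}\|_{L^\infty}\le10b_n$. Hence for $q^n\le t<q^{n+1}$,
$$
\|\D_t^mf\|_{L^\infty}\le2^m\omega(q^n)+10b_nt^m\le(2^m+10q^m)\,\omega(t).
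$$
Thus $f\in(\Lambda_{\omega,m})_+$ and $\|f\|_{\Lambda_{\omega,m}}\le2^m+10q^m$.

\smallskip

{\it Step 3: the estimate at scale $1$.} We show that
\begin{equation}\label{unit}
\omega_{*,m}(1)\le C\big(\Omega_{f,m}(m)+\omega(1)\big).
\end{equation}
Put $h=\D_1^{m-1}\varphi_0$. Then $\mathfrak Dh=\sum_{k\ge1}(-1)^k\beta_k\Phi_k$, where $\Phi_k(x,y)$ is the mean value of
$$
g\big(q^{-k}(s+t_1+\dots+t_{m-1})\big)
$$
over $s$ between $x$ and $y$ and over $t_1,\dots,t_{m-1}\in[0,1]$.

Let $x,y\in\mathscr X_N$ be distinct and let $\nu=\nu(x,y)$. If $k\le\nu$, we integrate in $s$ first. Since $g$ has a primitive bounded by $1$, \eqref{sep} gives
$$
|\Phi_k(x,y)|\le2q^k/|x-y|\le4r^{-(2(\nu-k)+1)}.
$$
If $k>\nu$, the argument of $g$ lies within $q^{-k}(2rq^\nu+m)\le3r^{-(2(k-\nu)-1)}$ of the point $q^{-k}x\in E$, and we can use (b). In both cases
$$
\big|\Phi_k(x,y)-\mathbf 1_{\{\nu<k\}}\big|\le12\,r^{-|2(\nu-k)+1|/8}.
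$$
Since $|\kappa_\nu|\le2$ and $r^{1/8}\ge128$, it follows that
$$
\Big|\ell_N(\Phi_k)-\sum_{\nu=1}^{\min\{k-1,N\}}\kappa_\nu\Big|\le24\sum_{l\in\Z}r^{-|2l+1|/8}\le\frac12.
$$
The sum of the $\kappa_\nu$ here equals $0$ for $k=1$, equals $(-1)^k$ for $2\le k\le N+1$, and has modulus $1$ for $k>N+1$. Therefore
$$
\re\ell_N(\mathfrak Dh)\ge\sum_{k=2}^{N+1}\beta_k-\sum_{k>N+1}\beta_k-\frac12\sum_{k\ge1}\beta_k.
$$
Apply Lemma \ref{test} and let $N\to\infty$. Since $\|f-\varphi_0\|_{L^\infty}\le\omega(1)$, we obtain
$$
\frac12\sum_{k\ge1}\beta_k-\beta_1\le C\,\Omega_{\varphi_0,m}(m)\le C\big(\Omega_{f,m}(m)+2^m\omega(1)\big).
$$
Now $\beta_1\le b_0=\omega(1)$ and $\sum_{k\ge1}\beta_k=(1-q^{-m})\sum_{k\ge0}b_k-b_0$. So \eqref{unit} follows from \eqref{bk}.

\smallskip

{\it Step 4: all scales.} Up to a polynomial of degree less than $m$, the function $(-1)^nf(q^nz)$ is the one that Step 1 associates with the modulus $\omega(q^nt)$. Hence \eqref{unit} gives
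$$
\omega_{*,m}(q^n)\le C\big(\Omega_{f,m}(mq^n)+\omega(q^n)\big),\qquad n\in\Z.
$$
Given $\delta>0$, choose $n$ with $mq^n\le\delta<mq^{n+1}$. Since $x^{-m}\omega_{*,m}(x)$ is nonincreasing,
$$
\omega_{*,m}(\delta)\le(mq)^m\omega_{*,m}(q^n)\le C\big(\Omega_{f,m}(\delta)+\omega(\delta)\big).
$$
It remains to divide $f$ by $2^m+10q^m$. \bl

\begin{cor}\label{two}
Let $\omega$ be an arbitrary modulus of order $m$. Let $S(\delta)$ be the supremum of $\Omega_{f,m}(\delta)$ over all bounded $f\in(\Lambda_{\omega,m})_+$ with $\|f\|_{\Lambda_{\omega,m}}\le1$. Then
$$
c\,\omega_{*,m}(\delta)\le S(\delta)\le C\,\omega_{*,m}(\delta),\qquad\delta>0.
$$
In particular, for $0<\alpha<m$ the best constant in the inequality $\|(\D_K^mf)(L)\|\le\const\|f\|_{\Lambda_\alpha}\|K\|^\alpha$ lies between $c(m-\alpha)^{-1}$ and $C(m-\alpha)^{-1}$.
\end{cor}

\Pf The upper estimates follow from \eqref{om}. Apply Theorem \ref{lower} to the moduli $\min\{\omega,n\}$ and let $n\to\infty$. This gives $S(\delta)\ge c\,\omega_{*,m}(\delta)-\omega(\delta)$. On the other hand, Theorem \ref{mean} with $d=1$ gives $\omega(\delta)\le(2\pi)^mS(\delta)$. The lower estimate follows. Finally, $\omega_{*,m}(\delta)=(m-\alpha)^{-1}\delta^\alpha$ if $\omega(t)=t^\alpha$. \bl

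The next corollary closes the gap left in \cite{AP4}.

\begin{cor}
There is a function $f$ analytic in $\C_+$ such that $\|f\|_{H^\infty}\le1$, $\|f'\|_{H^\infty}\le1$ and
$$
\Omega_{f,1}(\delta)\ge c\,\delta\log\frac2\delta,\qquad0<\delta\le1.
$$
\end{cor}

\Pf Apply Theorem \ref{lower} with $m=1$ and $\omega(t)=\min\{t,1\}$. Then $\omega_{*,1}(\delta)=\delta\log(e/\delta)$ for $\delta\le1$, which gives the inequality for small $\delta$. For the remaining $\delta$ it follows, with a smaller $c$, from the monotonicity of $\Omega_{f,1}$. \bl

We conclude by showing that the sufficient condition in Corollaries 7.3 and 8.8 of \cite{AP3} is also necessary, and that it controls all singular values.

\begin{thm}\label{iff}
For a modulus $\omega$ of order $m$, the following are equivalent:

{\rm(i)} $\omega_{*,m}\le\const\omega$;

{\rm(ii)} $\|(\D_K^mf)(L)\|\le\const\|f\|_{\Lambda_{\omega,m}}\omega(\|K\|)$ for all admissible $(L,K)$ and all bounded $f\in(\Lambda_{\omega,m})_+$;

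{\rm(iii)} $s_j\big((\D_K^mf)(L)\big)\le\const\|f\|_{\Lambda_{\omega,m}}\omega(\sigma_j(K))$ for the same $L$, $K$, $f$ and all $j\ge0$.
\end{thm}

\Pf Statement (ii) is the case $j=0$ of (iii), and (ii) implies (i) by Corollary \ref{two}.

Suppose that $\omega_{*,m}\le M\omega$ and put $J(x)=x^{-m}\omega_{*,m}(x)$. Then $-xJ'(x)=x^{-m}\omega(x)\ge J(x)/M$ almost everywhere, so $x^{1/M}J(x)$ is nonincreasing. Since $\omega\le m\,\omega_{*,m}$, we get
$$
\omega(t)\le mM(t/x)^{m-1/M}\omega(x),\qquad t\ge x.
$$
Hence $\omega^\sharp\le(mM)^{m+1}\omega$, and (iii) follows from Theorem \ref{gen}. \bl

{\bf Remark.} For $m\ge2$ we do not claim that the factor $(m-\alpha)^{-m}$ in \eqref{main} is the best one that works for all $j$ simultaneously. By Corollary \ref{two}, the exact order for $j=0$ is $(m-\alpha)^{-1}$. Likewise, we do not claim that $\omega^\sharp$ is optimal in Theorem \ref{gen} when $m\ge2$ and condition (i) fails.

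\end{document}
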